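\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cone}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lsp}{loop shortening property}

\begin{document}

\title[Loop shortening without a basepoint]{Loop shortening without a basepoint\\ and almost convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the \lsp\ implies the basepoint \lsp, and hence almost convexity, in every finitely generated group whose divergence is not linear. We also prove that no finite generating set makes Stallings' group almost convex, and that none gives Stallings' group or Gersten's group the \lsp.
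\end{abstract}

\maketitle

\section{Introduction}

Elder \cite{E} defined two loop shortening properties of a Cayley graph. He showed that the weaker one gives a quadratic isoperimetric function, and that the stronger one, in which the basepoint must stay fixed, gives almost convexity. He asked whether the two really differ. Elvey Price \cite{EP} later proved that both depend on the generating set, and recorded their equivalence as an open problem.

In the first part of this article we remove the basepoint from the hypothesis of Elder's almost convexity theorem for a large class of groups. Theorem \ref{thm:main} says that if some asymptotic cone of $G$ has a cut point, then the two properties are equivalent for every finite generating set of $G$. This covers all finitely generated acylindrically hyperbolic groups. In Corollary \ref{cor:ac} we conclude that a Cayley graph with the \lsp\ is almost convex unless the group has linear divergence. We do not settle the case of linear divergence.

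In the second part we return to the two negative examples of \cite{E}. Both have quadratic Dehn function, and for both Elder raised the possibility of a better generating set. Theorem \ref{thm:stall} shows that every Cayley graph of Stallings' group fails both almost convexity and the \lsp. Theorem \ref{thm:ger} shows that every Cayley graph of Gersten's group fails the \lsp. The earlier results on these groups \cite{E,EH} concern particular generating sets.

\section{Preliminaries}

Generating sets are finite and closed under inverses. We regard the Cayley graph of a pair $(G,X)$ as a geodesic metric space, and write $|g|=\dist(1,g)$ for an element $g$ and $|w|$ for the length of an edge path $w$. Paths are parameterized by arc length, with $w(t)=w(|w|)$ for $t>|w|$.

\begin{defn}[Loop shortening properties]
Paths $w$ and $u$ \emph{$k$-fellow travel} if $\dist(w(t),u(t))\le k$ for all $t\ge0$. The pair $(G,X)$ has the \emph{\lsp} with constant $k>0$ if every loop $w$ of positive length is $k$-fellow traveled by a shorter loop $u$. It has the \emph{basepoint \lsp} if one can always take $u(0)=w(0)$.
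\end{defn}

\noindent
We use three results from \cite{E}. Neither property changes if $u$ may be monotonically reparameterized, that is, if the fellow traveling is \emph{asynchronous} (Theorem 3.2 there). The \lsp\ implies finite presentability (Theorem 4.1). The basepoint \lsp\ implies almost convexity (Theorem 4.2).

\begin{defn}[Almost convex, $P(2)$]
Suppose that for all large $r$, any two vertices of the sphere of radius $r$ about $1$ that are at most $2$ apart are joined inside the closed ball of radius $r$ by a path of length at most $f(r)$. The pair is \emph{almost convex} \cite{Can} if $f$ can be taken constant. It satisfies \emph{Po\'enaru's condition $P(2)$} if one can take $f(r)=o(r)$.
\end{defn}

\begin{defn}[Asymptotic cone]
Fix a non-principal ultrafilter $\omega$ and numbers $T_n\to\infty$. The \emph{asymptotic cone} $\cone$ is the $\omega$-limit of the Cayley graphs with metrics $\dist/T_n$, based at $o=(1)$. A \emph{cut point} of $\cone$ is a point with disconnected complement.
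\end{defn}

\noindent
The cone is a geodesic space, and the group of sequences $(g_n)$ with $|g_n|=O(T_n)$ acts on it transitively by isometries. Dru\c tu, Mozes and Sapir \cite[Proposition 1.1]{DMS} prove that $G$ has linear divergence exactly when none of its cones has a cut point. If $G$ has a Morse element then its cones have cut points \cite{DMS}. This applies to acylindrically hyperbolic groups \cite{Sis}, and to every free product $G*\Z$. We also need a theorem of Kapovich and Kleiner \cite[Appendix]{OOS}: a finitely presented group with one asymptotic cone an $\R$-tree is hyperbolic.

\begin{lem}[Repeated shortening]\label{lem:repeat}
Suppose $(G,X)$ has the \lsp\ with constant $k$. For each loop $w$ and integer $0\le m\le|w|$, there is a loop $u$ with $|u|\le|w|-m$ that $km$-fellow travels $w$.
\end{lem}

\begin{proof}
Shorten $m$ times, stopping early if the loop becomes constant.
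\end{proof}

\noindent
We view such a loop $u$ as a $1$-Lipschitz map on the circle $\R/|w|\Z$ which \emph{waits} at its endpoint during $[|u|,|w|]$. Cutting the circle into arcs cuts $u$ into paths whose lengths add up to $|u|$.

\begin{lem}[Local shortcuts]\label{lem:local}
If a loop $w$ has a non-geodesic sub-word of length at most $r$, then a shorter loop with the same basepoint $2r$-fellow travels $w$.
\end{lem}

\begin{proof}
Replace the sub-word by a geodesic. While $w$ reads the sub-word, both loops are within $r$ of the vertex where it starts. Afterwards they follow the same path with a time lag of at most $r$.
\end{proof}

\section{Free versus based loops}

In this section we prove the main theorem. Given a loop $w$, we join two copies of it by a geodesic, traversed once in each direction, and shorten the resulting dumbbell. If the geodesic is well chosen, a cut point forces the shortened loop to pass close to the basepoints of both copies.

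The first lemma chooses the geodesic. It adapts an idea from the construction of free subgroups by Dru\c tu and Sapir \cite[Section 6]{DS}.

\begin{lem}[Avoiding a direction]\label{lem:direction}
Let a group act transitively by isometries on a geodesic space $\cone$ which is not an $\R$-tree. Let $o$ be a cut point and $A$ a component of $\cone\setminus\{o\}$. Then there is a group element $z$ such that neither $zo$ nor $z^{-1}o$ lies in $A\cup\{o\}$.
\end{lem}

\begin{proof}
As $\cone$ is not an $\R$-tree, it contains a simple closed curve $\Sigma$. Take distinct points $x,y\in\Sigma$. Choose a point $p\notin A\cup\{o\}$ with $\delta=\dist(o,p)<\dist(x,y)/2$, and group elements $f,g$ with $fp=x$ and $gp=y$.

The point $x$ lies in a component of $\cone\setminus\{fo\}$ other than $fA$. The set $\Sigma\setminus\{fo\}$ is connected and contains $x$ and $y$. A geodesic from $y$ to $go$ has length $\delta<\dist(y,fo)$, so it misses $fo$. Thus $go$ lies in the same component as $x$, and $go\notin fA\cup\{fo\}$. By symmetry $fo\notin gA\cup\{go\}$. Take $z=f^{-1}g$.
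\end{proof}

\begin{thm}\label{thm:main}
Suppose some asymptotic cone of $G$ has a cut point, and let $X$ be any finite generating set. Then $(G,X)$ has the \lsp\ if and only if it has the basepoint \lsp.
\end{thm}

\begin{proof}
One direction is immediate. Assume the \lsp\ with constant $k$, and let $\cone$ be a cone with a cut point, defined by $\omega$ and $(T_n)$. By homogeneity $o$ is a cut point.

Suppose first that $\cone$ is an $\R$-tree. Since $G$ is finitely presented, it is hyperbolic. There is then an $r$ such that every loop of positive length has a non-geodesic sub-word of length at most $r$ \cite[III.H.1.14]{BH}, and Lemma \ref{lem:local} finishes the proof.

Now suppose that $\cone$ is not an $\R$-tree and that the basepoint property fails. For each $n$ choose a loop $w_n$ of positive length, based at $1$, such that
\begin{equation}\label{eq:taut}
\text{no shorter loop based at $1$ can $2nT_n$-fellow travel $w_n$.}
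\end{equation}
By Lemma \ref{lem:local}, all sub-words of $w_n$ of length at most $nT_n$ are geodesic. In particular $|w_n|>nT_n$. From here on, statements hold for $\omega$-almost all $n$, and $o(T_n)$ denotes a quantity whose ratio to $T_n$ has $\omega$-limit zero.

\medskip\noindent
\textbf{Step 1: the dumbbell.}
The initial segments of $w_n$ and of $w_n^{-1}$ converge to geodesic rays from $o$. Let $A$ and $B$ be the components of $\cone\setminus\{o\}$ that these rays enter.

If $A\ne B$, let $\gamma_n$ be the empty word and put $\rho=1$. If $A=B$, take $z=(z_n)$ from Lemma \ref{lem:direction}, let $\gamma_n$ be a geodesic word for $z_n$, and put $\rho=\dist(o,zo)/3$. In both cases $|\gamma_n|=O(T_n)$. Consider the loop
\[
W_n=w_n\gamma_nw_n\gamma_n^{-1}.
\]
Call the times at which one factor ends and the next begins, read cyclically, \emph{junctions}. There are two junctions if $A\neq B$ and four if $A=B$.

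Translate the vertex at a junction to $1$. The parts of $W_n$ of length $\rho T_n$ just before and just after the junction converge to geodesics of length $\rho$ from $o$, and these enter different components of $\cone\setminus\{o\}$. Indeed, if $A\ne B$ the components are $B$ and $A$. If $A=B$, one is $A$ and the other contains $zo$ or $z^{-1}o$.

\medskip\noindent
\textbf{Step 2: the junctions cannot move.}
Let $m_n=\lfloor\rho T_n/(2k)\rfloor$. Lemma \ref{lem:repeat} gives a loop $u_n$ with
\[
|u_n|\le|W_n|-m_n,\qquad \dist(u_n(t),W_n(t))\le\rho T_n/2\quad\text{for all }t.
\]
At a junction $s_n$, the paths $t\mapsto W_n(s_n)^{-1}u_n(s_n+tT_n)$, for $|t|\le\rho$, converge to a $1$-Lipschitz path in $\cone$. Its endpoints are within $\rho/2$ of the far ends of the two geodesics from Step 1. A ball of radius $\rho/2$ about such an end is connected and misses $o$. So the endpoints lie in different components of $\cone\setminus\{o\}$, and the limit path passes through $o$.

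Hence, at some time within $\rho T_n$ of each junction $s_n$, the loop $u_n$ is at a vertex within $o(T_n)$ of $W_n(s_n)$. These time windows are disjoint by the choice of $\rho$.

\medskip\noindent
\textbf{Step 3: one copy of $w_n$ gets shorter.}
Cut $u_n$ at the times just found. Since $\gamma_n$ is geodesic, a piece that follows $\gamma_n^{\pm1}$ has length at least $|\gamma_n|-o(T_n)$. The two pieces that follow $w_n$ therefore have total length at most $2|w_n|-m_n+o(T_n)$, and one of them has length at most $|w_n|-m_n/2+o(T_n)$.

Translate so that the corresponding copy of $w_n$ is based at $1$, and join both ends of this piece to $1$ by geodesics of length $o(T_n)$. We obtain a loop $v_n$ based at $1$. As $m_n/T_n$ has a positive limit, $|v_n|<|w_n|$.

It remains to compare parameterizations. While $u_n$ waits, $W_n$ stays in a ball of radius $\rho T_n/2$. The word $W_n$ ends with $w_n\gamma_n^{-1}$, and sub-words of $w_n$ of length at most $nT_n$ are geodesic. So the wait lasts at most $|\gamma_n|+\rho T_n+1=O(T_n)$. If the chosen copy of $w_n$ starts at time $s_n$, then $v_n$ arises from the translate of $u_n|_{[s_n,s_n+|w_n|]}$ by altering initial and final parts of duration $O(T_n)$ and omitting a wait of duration $O(T_n)$. Therefore $\dist(v_n(t),w_n(t))=O(T_n)$, uniformly in $t$ and $n$. This contradicts \eqref{eq:taut} for large $n$.
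\end{proof}

\section{Almost convexity and free products}

We draw two consequences. The first is the promised strengthening of \cite[Theorem 4.2]{E}.

\begin{cor}\label{cor:ac}
If $(G,X)$ has the \lsp, then $(G,X)$ is almost convex or $G$ has linear divergence.
\end{cor}

\begin{proof}
If the divergence is not linear, some cone has a cut point. Apply Theorem \ref{thm:main} and then \cite[Theorem 4.2]{E}.
\end{proof}

The second holds for all groups, and expresses the basepoint property without mentioning basepoints.

\begin{cor}\label{cor:free}
The pair $(G,X)$ has the basepoint \lsp\ if and only if $(G*\langle z\rangle,X\cup\{z^{\pm1}\})$ has the \lsp, where $\langle z\rangle\cong\Z$.
\end{cor}

\begin{proof}
It suffices to fellow travel asynchronously. A nonempty loop in the free product has a sub-word which is $zz^{-1}$, $z^{-1}z$ or a nonempty loop in $(G,X)$. If $(G,X)$ has the basepoint property, we can shorten this sub-word in place.

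Conversely, if the free product has the \lsp, then it has the basepoint property by Theorem \ref{thm:main}. Shorten a loop of $(G,X)$ in the free product, keeping its basepoint, and delete all letters $z^{\pm1}$. The retraction to $G$ increases neither lengths nor distances.
\end{proof}

\section{Examples}

We now treat the groups of Stallings and Gersten with arbitrary generating sets. The results are collected in Table \ref{table}, where the entries proved here are in bold.

\begin{table}[ht]
\caption{Properties of the two groups}\label{table}
\begin{tabular}{|l||c|c|c|}
\hline
 & quadratic & almost convex & loop shortening\\
 & Dehn function & for some $X$ & for some $X$\\
\hline\hline
$G_S$ & yes & \textbf{no} & \textbf{no}\\ \hline
$G_G$ & yes & yes & \textbf{no}\\ \hline
\end{tabular}
\end{table}

\begin{eg}
Let $F_i$ be free on $a_i,b_i$ for $i=1,2,3$. For $g=(g_1,g_2,g_3)\in F_1\times F_2\times F_3$, let the \emph{height} $h_i(g)$ be the exponent sum of $g_i$. Put
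\[
G_S=\{g: h_1(g)+h_2(g)+h_3(g)=0\},\qquad K=\{g\in G_S: g_3=1\}.
\]
\end{eg}

\noindent
Stallings' group $G_S$ is finitely presented and not of type FP$_3$ \cite{St}. Its Dehn function is quadratic by Dison, Elder, Riley and Young \cite{DERY}. Elder showed that almost convexity fails for two generating sets, and Elder and Hermiller that even minimal almost convexity fails for one of them \cite{E,EH}. The \lsp\ was left undecided in \cite{E}. Groups with no almost convex generating set include lattices in Sol \cite{CFGT} and the groups $BS(1,q)$ for $q\geq2$ \cite{MS}, but we know of no earlier example with quadratic Dehn function.

Our plan is to find elements of $K$ that cannot be shortened much by small multiplications within $K$, and then to commute them with an element of $F_3$. This commutator, and the word in Case 1 below, are modeled on Elvey Price's argument for one generating set of $F_2\times F_2$ \cite{EP}. The weights that handle an arbitrary generating set are a form of linear programming duality.

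Fix a generating set $X$ of $G_S$, and let $\lambda$ bound the reduced lengths of the coordinates of its elements. In any one factor, let
\[
\Theta=\{ab^{-1},\ ba^{-1},\ a^{-1}b,\ b^{-1}a\}.
\]

\begin{lem}\label{lem:twist}
Given reduced words $u_0,\dots,u_r$ in $a,b$, there are $\tau_1,\dots,\tau_r\in\Theta$ such that $u_0\tau_1u_1\cdots\tau_ru_r$ is reduced.
\end{lem}

\begin{proof}
The four words of $\Theta$ have distinct first letters and distinct last letters. Choosing from left to right, at most two are forbidden at each stage.
\end{proof}

A \emph{twist} is an element of $\Theta\times\Theta\times\{1\}\subset K$. All its heights are zero. We fix a word in $X$ for each of the sixteen twists.

\begin{lem}\label{lem:stable}
After renumbering the factors, there are $x\in X$ with $h_3(x)\neq0$, a sign $\delta$ and an integer $C$ with the following property. For each $N\ge1$ there is a word $\alpha$ of length $R\le CN$, beginning with $x^N$, ending with $x^{\delta N}$ and representing some $g\in K$, such that
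\[
\dist(p,gq)\ge R-C
\]
for all $p,q\in K$ whose coordinates have reduced length less than $N$.
\end{lem}

\begin{proof}
Let $M$ be the maximum of $|h_i(z)|$ over $z\in X$ and $i=1,2,3$. Number the factors so that it is attained for $i=3$. The set
\[
Q=\{(\mu,\nu)\in\R^2: |\mu h_1(z)+\nu h_2(z)|\le M\text{ for all }z\in X\}
\]
is closed, convex and symmetric about the origin, and contains $(1,0)$ and $(1,1)$. Choose $x\in X$ with $h_1(x)+h_2(x)=M$. Neither term exceeds $M$, so both are non-negative. Exchanging the first two factors if necessary, we assume $h_2(x)>0$. Let $\beta$ be the largest number in $[0,1]$ with $(1,-\beta)\in Q$. Then $(\pm1,\pm\beta)\in Q$ for all choices of signs.

In each of the two cases below, $g$ is a product of powers of generators separated by twists, and all its heights are zero. We choose the twists by Lemma \ref{lem:twist}, so that no cancellation occurs in $g_1$ or $g_2$ once each power has been reduced.

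Let $u$ be a path of length $L$ from $p$ to $gq$. Put $s_i=h_i(p)$ and $e_i=h_i(gq)$, so that
\[
s_1+s_2=e_1+e_2=0,\qquad |s_i|,|e_i|<N.
\]
If the $j$th letter $z_j$ of $u$ is given a pair of \emph{weights} $(\mu_j,\nu_j)\in Q$, then
\begin{equation}\label{eq:weights}
ML\ \ge\ \sum_j\mu_jh_1(z_j)+\sum_j\nu_jh_2(z_j).
\end{equation}
We call the two sums the contributions of the first and second coordinates.

A \emph{checkpoint} is a vertex of the geodesic $[1,g_i]$ in the Cayley tree of $F_i$ at distance at least $N$ from both ends. A vertex of this geodesic whose height has absolute value at least $N$ is a checkpoint, as is any vertex between two checkpoints. Checkpoints lie on $[p_i,g_iq_i]$, so the $i$th coordinate of $u$ passes within $\lambda$ of each of them, in order. At those times its height is within $\lambda$ of theirs. We change weights only at such times. Below, $O(1)$ is bounded independently of $N$, $p$, $q$ and $u$.

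\medskip\noindent
\textbf{Case 1:} $\beta=1$. Take twists $\tau_1,\tau_2$ as above and let
\[
\alpha=x^N\tau_1x^{-2N}\tau_2x^N,\qquad \delta=1.
\]
Then $g\in K$ and $R=4N+O(1)$. For $i=1,2$ put $A_i=Nh_i(x)$. If $A_i>0$, the $i$th coordinate has checkpoints at heights $A_i$ and then $-A_i$, and we give it the weights $1,-1,1$ on the three resulting time intervals. If $A_i=0$, we give it weight $1$ throughout. Either way it contributes $4A_i+e_i-s_i+O(1)$. All pairs $(\pm1,\pm1)$ lie in $Q$, so \eqref{eq:weights} gives $ML\ge4MN-O(1)$, as required.

\medskip\noindent
\textbf{Case 2:} $\beta<1$. Since $\beta$ is maximal and $X$ is finite and inverse closed, there is $y\in X$ with
\[
h_1(y)-\beta h_2(y)=M,\qquad h_2(y)<0.
\]
Note that $h_1(y)\ge(1-\beta)M>0$. Fix an integer $r\ge(M+1)/(1-\beta)$, take twists $\tau_1,\tau_2,\tau_3$ as above, and let
\[
\alpha=x^N\tau_1y^{rN}\tau_2y^{-rN}\tau_3x^{-N},\qquad\delta=-1.
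\]
Then $g\in K$ and $R=2(r+1)N+O(1)$. Put $A=Nh_2(x)$ and $B_i=h_i(x^Ny^{rN})$. We have $N\le A\le MN$, $B_1\ge N$ and $A-B_2\ge rN$. The choice of $x$ and $y$ gives
\[
\Lambda:=2B_1+2A+2\beta(A-B_2)=2M(r+1)N.
\]
It is enough to show $ML\ge\Lambda-O(1)$.

The first coordinate has a checkpoint at height $B_1$, passed at some time $\theta$. The second has checkpoints at heights $A,B_2,A$, passed at times $\theta_1\le\theta_2\le\theta_3$. Take $\mu=1$ before $\theta$ and $\mu=-1$ after it. The first coordinate then contributes $2B_1-s_1-e_1+O(1)$.

Suppose $\theta_1\le\theta\le\theta_3$. Let $\nu$ take the values $1,-\beta,\beta,-1$ on the four intervals cut out by $\theta_1,\theta_2,\theta_3$. The only pairs that occur are $\pm(1,1)$ and $(\pm1,\pm\beta)$, which lie in $Q$. The second coordinate contributes $2A+2\beta(A-B_2)-s_2-e_2+O(1)$, so the total is $\Lambda+O(1)$.

Suppose $\theta>\theta_3$. Let $\nu$ take the values $1,-\beta,1,0$ instead. The pairs that occur are $(1,1)$, $(1,-\beta)$ and $(\pm1,0)$, again in $Q$. Up to $O(1)$ the total is
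\[
2B_1-e_1+A+(1+\beta)(A-B_2)=\Lambda+(1-\beta)(A-B_2)-A-e_1,
\]
which is at least $\Lambda+(1-\beta)rN-(M+1)N\ge\Lambda$.

Finally, if $\theta<\theta_1$, apply the previous paragraph to $u$ run backwards, which meets the same sequences of checkpoint heights.
\end{proof}

\begin{thm}\label{thm:stall}
For every finite generating set $X$, the pair $(G_S,X)$ fails $P(2)$, and so is not almost convex. It also fails the \lsp.
\end{thm}

\begin{proof}
Keep the notation of Lemma \ref{lem:stable}, and let $\xi$ be the third coordinate of $x$. The reduced word for $\xi^j$ has length at least $|j|$, and for $j\neq0$ its first letter depends only on the sign of $j$. Choose a letter $f$ of $F_3$ different from both of these first letters, and choose $\tau\in\Theta$ so that $f\tau f^{-1}$ is reduced. The element $\sigma=(1,1,f\tau f^{-1})$ lies in $G_S$ and commutes with $K$. We also write $\sigma$ for a geodesic word representing it.

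Let $H$ be the set of elements of $G_S$ whose reduced third coordinate begins with $f$. For $j\ne0$ and $p\in K$, we have $px^j\notin H$ and $\sigma px^j\in H$, and both have third coordinate of length at least $|j|$. If an edge joins $H$ to its complement, then its ends have third coordinates of length at most $\lambda$. Such vertices lie in finitely many cosets of the normal subgroup $K$. So there is an integer $C'$ such that
\begin{equation}\label{eq:wall}
\text{every path from $H$ to its complement has a vertex within $C'$ of $K$.}
\end{equation}

\medskip\noindent
\textbf{Condition $P(2)$.}
Suppose that it holds. An edge path with vertices in the ball of radius $r+1$ and endpoints in the ball of radius $r$ can then be pushed into the smaller ball while staying within $o(r)$ of where it was. To do this, first replace each edge having both ends on the sphere of radius $r+1$ by a path from $P(2)$. Every vertex of the new path on that sphere now has both its neighbors on the sphere of radius $r$. Use $P(2)$ again to join those neighbors.

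Let $D=C+C'+|\sigma|+1$ and let $N$ be large. The vertices
\[
gx^{-\delta D}\notin H\qquad\text{and}\qquad\sigma gx^{-\delta D}=g\sigma x^{-\delta D}\in H
\]
lie in the ball of radius $r=R-D+|\sigma|$. They are joined by the path $x^{\delta D}\sigma x^{-\delta D}$, which passes through $g$ and has length independent of $N$. A bounded number of pushes turns it into a path in that ball lying within $o(N)$ of $g$. By \eqref{eq:wall} there is $q\in K$ with $|q|=o(N)$ and
\[
|gq|\le r+C'<R-C.
\]
For large $N$ this contradicts Lemma \ref{lem:stable} with $p=1$.

\medskip\noindent
\textbf{Loop shortening.}
Suppose that it holds with constant $k$. Let $m=2C+4C'+2|\sigma|+1$, fix an integer $D>\lambda km$, and let $N$ be large. Apply Lemma \ref{lem:repeat} to the loop $W=\alpha\sigma\alpha^{-1}\sigma^{-1}$. We get a loop $u$ that $km$-fellow travels $W$, with
\[
|u|\le|W|-m=2R-2C-4C'-1.
\]
The loop $W$ visits $x^D$, $gx^{-\delta D}$, $\sigma gx^{-\delta D}$ and $\sigma x^D$ in this order. Their third coordinates have length at least $D>\lambda km$. So $u$ is outside $H$ at the first two of these times and inside $H$ at the last two.

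Apply \eqref{eq:wall} between the second and third times, and between the fourth and first. These two time intervals have length independent of $N$, and $W$ passes through $g$ in one and through $1$ in the other. Hence $u$ passes within $C'$ of $gq$ and of $p$, for some $p,q\in K$ whose lengths are bounded independently of $N$. For large $N$, Lemma \ref{lem:stable} gives $|u|\ge2(R-C-2C')$, a contradiction.
\end{proof}

The second group is almost convex for a suitable generating set, so the obstruction there has to be different.

\begin{eg}
$G_G=\langle a,b,s,t\mid ab=ba,\ s^{-1}as=c,\ t^{-1}at=d\rangle$, where $c=ab$ and $d=ab^{-1}$.
\end{eg}

\noindent
This is Gersten's group \cite{Ger}, a double HNN extension of $A=\langle a,b\rangle\cong\Z^2$. It has quadratic Dehn function, and with the generators $a,b,c,d,s,t$ it is almost convex but lacks the \lsp; see \cite[Section 6]{E} and the references there. Like Elder's loop, ours uses the word $c^Nd^N$ as a detour around $a^{2N}$. Its two corners are held in place by a high power of $s$, which plays the role that the cut point played in Theorem \ref{thm:main}.

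Fix any generating set $X$ of $G_G$.

\begin{lem}\label{lem:undist}
There is $\kappa>0$ such that $|a^ib^j|\ge\kappa\max(|i|,|j|)$ for all $i,j$.
\end{lem}

\begin{proof}
Word metrics are bi-Lipschitz equivalent, so it suffices to treat words in $a,b,s,t$. Give such a word the weight obtained by summing the norms $\max(|i|,|j|)$ of its maximal syllables $a^ib^j$. The weight is at most the length. Since $a^n$, $c^n$ and $d^n$ have the same norm, removing a pinch does not increase the weight. By Britton's Lemma, a word representing an element of $A$ reduces in this way to a single syllable.
\end{proof}

\begin{lem}\label{lem:pin}
There is a constant $C_1$ such that the following holds for all $J\ge2$, all large $N$ and $\epsilon=\pm1$. Any path of length at most $L$, from a vertex within $\kappa N/2$ of $d^{\epsilon N}$ to a vertex within $\kappa N/2$ of $s^{-J}c^{\epsilon N}$, passes within $C_1(L/J+J)$ of $1$.
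\end{lem}

\begin{proof}
In the Bass--Serre tree, let $E_j$ be the edge from $s^{-(j-1)}A$ to $s^{-j}A$. The edges $E_1,\dots,E_J$ form a geodesic. For the generators $a,b,s,t$, every edge of the Cayley graph lying over $E_j$ has an end on the line $\ell_j=s^{-j}\langle a\rangle$. So there is $C_0$, depending only on $X$, such that whenever $E_j$ separates the cosets of the two ends of an $X$-edge, both ends are within $C_0$ of $\ell_j$.

We have $\ell_1=\langle c\rangle s^{-1}$ and $d^{-\epsilon N}c^i=a^{i-\epsilon N}b^{i+\epsilon N}$. By Lemma \ref{lem:undist}, $d^{\epsilon N}$ is at least $\kappa N-|s|$ from $\ell_1$. Likewise $s^{-J}c^{\epsilon N}$ is at least $\kappa N$ from $\ell_J$. Thus if $\kappa N/2>C_0+|s|$, the path starts on the near side of $E_1$ and ends on the far side of $E_J$.

Let $v_j$ be its first vertex beyond $E_j$. The vertices $v_1,\dots,v_J$ occur in order, and $v_j$ is within $C_0$ of $s^{-j}a^{i_j}$ for some integer $i_j$. Since $s^{-(j+1)}a^{i}=s^{-j}c^{i}s^{-1}$, we get
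\[
\dist(v_j,v_{j+1})\ge|a^{-i_j}c^{i_{j+1}}|-|s|-2C_0\ge\kappa|i_{j+1}|-|s|-2C_0.
\]
These $J-1$ distances sum to at most $L$, so $\kappa|i_j|\le L/(J-1)+|s|+2C_0$ for some $j$. Finally $|v_j|\le C_0+J|s|+|a|\,|i_j|$.
\end{proof}

\begin{thm}\label{thm:ger}
There is no finite generating set $X$ for which $(G_G,X)$ has the \lsp.
\end{thm}

\begin{proof}
Suppose that $(G_G,X)$ has the property with constant $k$. Let $\eta=\lim_n|a^n|/n$. Then $\eta\ge\kappa$, and $|a^n|\ge\eta|n|$ for all $n$ by subadditivity. As $c$ and $d$ are conjugate to $a$, each of $c^{\pm N}$ and $d^{\pm N}$ has length $\eta N+o(N)$. Fix $J\geq 2$ with
\begin{equation}\label{eq:J}
12C_1\eta/J<\kappa/(2k),
\end{equation}
and let $N\to\infty$. For $\epsilon=\pm1$ put
\[
U_\epsilon=s^{-J}\,c^{\epsilon N}d^{\epsilon N}\,s\,d^{2\epsilon N}\,s\,d^{4\epsilon N}\cdots s\,d^{2^J\epsilon N}.
\]
Since $s^{-1}a^ns\,d^n=c^nd^n=a^{2n}$, induction on $J$ shows that $U_\epsilon$ represents $a^{\epsilon e}$, where $e=2^{J+1}N$. Spell $U_\epsilon$ in $X$ using a fixed word for $s$ and a total of $2^{J+1}$ \emph{blocks}, each a geodesic word for $c^{\epsilon N}$ or $d^{\epsilon N}$. Then $W=U_1U_{-1}$ is a loop of length $2\eta e+o(N)$.

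Let $m=\lfloor\kappa N/(2k)\rfloor$. Lemma \ref{lem:repeat} gives a loop $u$ that $\kappa N/2$-fellow travels $W$, with
\[
|u|\le2\eta e-\kappa N/(2k)+o(N).
\]
Reading cyclically, take the part of $W$ from the start of the last block of $U_{-1}$ to the end of the first block of $U_1$. It runs from $d^N$ to $s^{-J}c^N$, and has length at most $3\eta N$ for large $N$. By Lemma \ref{lem:pin}, the part of $u$ over the same times passes within $C_1(3\eta N/J+J)$ of $1$.

At the other corner, $W$ runs from $a^ed^{-N}$ to $a^es^{-J}c^{-N}$, and the same argument shows that $u$ passes equally close to $a^e$. Therefore
\[
|u|\ge2|a^e|-4C_1(3\eta N/J+J)\ge2\eta e-12C_1\eta N/J-o(N).
\]
By \eqref{eq:J}, the two bounds on $|u|$ are incompatible for large $N$.
\end{proof}

\section{Open questions}

Do the two loop shortening properties agree for groups with linear divergence? By Corollary \ref{cor:free}, this amounts to asking whether the \lsp\ always survives a free product with $\Z$.

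Elder suggested looking for a generating set of $G_S$ that would show that almost convexity or loop shortening does not imply type F$_3$. Theorem \ref{thm:stall} rules this out, but leaves the implications themselves undecided. It would also be interesting to know whether $G_S$ is minimally almost convex for some generating set, and whether Theorem \ref{thm:stall} extends to the analogous kernels in products of four or more free groups.

\end{document}
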